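\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cliff}{Cliff}

\title{Isogenies of Jacobians without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcucci, Naranjo and Pirola showed that the generic curve of a codimension $k$ subvariety of $\cM_g$ is determined by the isogeny class of its Jacobian when $g>3k+4$, and also when $k=1$ and $g\ge 5$. We give a short local proof which relies only on classical facts about curves. For divisors, a computation with Schiffer variations replaces the degeneration argument.
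\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Consider an irreducible subvariety $\cZ$ of the moduli space $\cM_g$ of smooth complex curves of genus $g$. A point is called \emph{generic} if it lies outside a suitable countable union of proper closed subvarieties. The purpose of this note is to simplify the proof of the following result of Marcucci, Naranjo and Pirola \cite{MNP}.

\begin{thm}\label{main}
Let $\cZ$ have codimension $k>0$, and suppose that
\begin{equation}\label{range}
g>3k+4,\qquad\text{or}\qquad k=1\ \text{ and }\ g\ge 5.
\end{equation}
If $C$ is generic in $\cZ$ and $C'$ is a smooth curve with $JC'$ isogenous to $JC$, then $C'\cong C$.
\end{thm}

The corresponding statement for $\cZ=\cM_g$, $g\ge4$, is due to Bardelli and Pirola \cite{BP}. Subvarieties containing the hyperelliptic locus were treated by degeneration in \cite{NP} and \cite{GS}.

We deduce Theorem \ref{main} from a local statement, in which the integral lattices play no role.

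\begin{thm}\label{local}
Assume \eqref{range}. Let $\cC\to W$ and $\cC'\to W$ be families of smooth curves of genus $g$ over a polydisc of dimension $3g-3-k$, the first with everywhere injective Kodaira--Spencer map. If their real variations of Hodge structure of weight one are isomorphic, then $C_t\cong C'_t$ for all $t\in W$.
\end{thm}

The first step is the one taken in \cite{MNP}, where it is attributed to Voisin. The derivative of the period map shows that the canonical models of $C_t$ and $C'_t$ lie on many common quadrics. For $g>3k+4$ one concludes by counting moduli and applying the next result, a variant of \cite[Theorem 1.2]{MNP}.

\begin{thm}\label{geom}
Let $C\ne C'$ be canonical curves of genus $g\ge 2k+4$ in $\bP^{g-1}$, and let $I$, $I'$ be the spaces of quadrics containing them. If $I\cap I'$ has codimension at most $k$ in $I$, then the Clifford index of $C$ is at most $k+1$.
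\end{thm}

The rank two bundle used in the proof, and the way a line subbundle is found in it, are taken from \cite[Section 3]{MNP}. We add the observation that the bundle can be made globally generated. This removes the harder of the two cases considered there, and with it the appeal to Ran's theorem on symmetric products.

The main change concerns divisors. In \cite[Sections 4--6]{MNP} this case rests on the Picard group of $\overline{\cM}_g$, on a case analysis of limits of isogenies, and on the theorem of \cite{BP}. Counting quadrics cannot settle it, since two bianticanonical curves on a del Pezzo surface of degree $4$ or $5$ share all their quadrics but one. We differentiate further instead. The conormal line of the divisor is spanned by a quadratic differential $q$, and the Schiffer variations at the zeros of $q$ are tangent to the divisor. If $C_t\not\cong C'_t$, the logarithmic derivatives of $q$ along these variations are functions of degree $4$ on $C_t$. Two of them have so many common ramification points that $g\le 4$. The trigonal divisor of $\cM_5$ needs a separate short argument of the same kind; that case is also covered by \cite{NP,GS}.

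Differentiating quadrics along Schiffer variations is the method by which Colombo, Pirola and Tortora computed the second fundamental form of the period map \cite{CPT} (see also \cite{CFG}), and Lemma \ref{tangent} is modelled on their formula. Voisin \cite{V} has used Schiffer variations beyond the first order in the Torelli problem for hypersurfaces. No result of the papers mentioned so far is assumed below.

Apart from elementary Hodge theory and deformation theory, we use the following classical facts. For the first three see \cite[Chapter III]{ACGH}, and for the last see \cite[Chapter XXI]{ACG} and \cite{Z}.
\begin{itemize}
\item \emph{Noether's theorem.} If $C$ is not hyperelliptic, then $\Sym^2H^0(\omega_C)\to H^0(\omega_C^{\otimes2})$ is surjective.
\item \emph{Petri's theorem.} The ideal of a canonical curve of genus $g\ge4$ is generated by quadrics, unless the curve is trigonal or a plane quintic. For a trigonal curve the quadrics cut out the scroll swept out by the lines spanned by the divisors of the $g^1_3$.
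\item \emph{Uniform position.} In a general hyperplane section of an irreducible non-degenerate curve in $\bP^r$ any $r$ points are independent, and the monodromy is the full symmetric group.
\item \emph{The counts of Hurwitz and Severi.} Curves of genus $g$ with a map of degree $n$ to $\bP^1$ depend on at most $2g+2n-5$ moduli. Irreducible plane curves of degree $n$ and geometric genus $g$ depend on at most $3n+g-1$ parameters.
\end{itemize}

Section 2 contains the reduction to quadrics, and Section 3 settles the range $g>3k+4$. Sections 4, 5 and 6 deal with divisors and are independent of Section 3.

\section{Reduction to two canonical curves with many common quadrics}

We first explain why Theorem \ref{local} implies Theorem \ref{main}. The triples $(C,C',\chi)$, with $C\in\cZ$, $C'\not\cong C$ and $\chi:JC'\to JC$ an isogeny, come in countably many algebraic families. If Theorem \ref{main} fails, one of these dominates $\cZ$. Its base contains a polydisc $W$ mapping isomorphically onto an open subset of $\cZ$, and the two families of curves over $W$ contradict Theorem \ref{local}.

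\medskip
From now on we suppose that Theorem \ref{local} fails. We freely replace $W$ by smaller polydiscs, so that $C_t\not\cong C'_t$ for all $t$ and all the ranks and multiplicities that occur are constant. We write $C$, $C'$ for $C_t$, $C'_t$.

Since $\dim W>2g-1$, we may assume that $C$ is not hyperelliptic. By Noether's theorem the period map is then an immersion on $W$. So the Kodaira--Spencer map of $\cC'$ is injective too, and the two families play symmetric roles.

For $\xi\in T_tW$ and a quadratic differential $q$ on $C$, let $\xi(q)$ be the Serre pairing of $q$ with the Kodaira--Spencer class of $\xi$. We call $q$ \emph{conormal} if $\xi(q)=0$ for all $\xi$. The conormal differentials form a space of dimension $k$. If $\nabla$ is the Gauss--Manin connection and $\langle\ ,\ \rangle$ the intersection form, then for sections $\alpha,\beta$ of the Hodge bundle we have, up to a universal non-zero constant,
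\begin{equation}\label{griffiths}
\langle\nabla_\xi\alpha,\beta\rangle=\xi(\alpha\beta).
\end{equation}

The next lemma is an easy special case of results in \cite{P} and \cite{CGT}.

\begin{lem}\label{simple}
The Jacobian $JC_t$ is simple for generic $t$. Moreover, the given isomorphism of variations preserves the intersection forms up to a positive factor.
\end{lem}

\begin{proof}
Suppose that the real variation of $\cC$ is an orthogonal sum of two non-zero subvariations, and let $H^0(\omega_C)=V_1\oplus V_2$ be the induced splitting. By \eqref{griffiths} all products in $V_1\cdot V_2$ are conormal. Multiplying the larger summand by a non-zero element of the other, we get $k\ge g/2$, which contradicts \eqref{range}. So there is no such decomposition.

For generic $t$ every rational Hodge substructure of $H^1(C_t)$ extends over $W$, and this gives the first claim. Next, the intersection form of $\cC'$ can be written $\langle e\,\cdot,\cdot\rangle$, with $e$ a self-adjoint endomorphism of the variation. It is also self-adjoint for the Hodge metric, so its eigenspaces give an orthogonal decomposition. Hence $e$ is a scalar, and it is positive because both forms are polarizations.
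\end{proof}

We rescale the isomorphism to make it symplectic, and choose corresponding symplectic bases $\{a_i,b_i\}$ of $H_1(C,\bR)$ and $H_1(C',\bR)$. The $a$-periods identify both $H^0(\omega_C)$ and $H^0(\omega_{C'})$ with the fixed space $V=\bC^g$. Thus each $\alpha\in V$ defines a relative holomorphic form on $\cC$ and one on $\cC'$, \emph{and these have the same periods}. We regard $C$ and $C'$ as distinct canonical curves in the fixed space $\bP^{g-1}=\bP(V^*)$.

By \eqref{griffiths},
\begin{equation}\label{same}
\xi(Q|_C)=\xi(Q|_{C'})\qquad\text{for all } Q\in\Sym^2V,\ \xi\in T_tW.
\end{equation}
Let $I,I'\subset\Sym^2V$ be the spaces of quadrics through $C$ and $C'$. By Noether's theorem, each has codimension $k$ in the space of those $Q$ for which \eqref{same} vanishes for every $\xi$. Therefore
\begin{equation}\label{codim}
K:=I\cap I'\quad\text{has codimension at most $k$ in $I$ and in $I'$.}
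\end{equation}

\section{Common quadrics and the Clifford index}

In this section we prove Theorem \ref{geom} and deduce Theorem \ref{local} for $g>3k+4$.

\begin{proof}[Proof of Theorem \ref{geom}]
Let $H$ be a general hyperplane. We claim that the span of $k+1$ points of $H\cap C'$ does not meet $C$. Otherwise, let $j\le k+1$ be minimal such that the span of some $j$ points of $H\cap C'$ meets $C$. By monodromy this holds for every subset of $j$ points. Any $2j\le g-1$ of the points are independent, so by minimality different subsets give different points of $H\cap C$. Thus $\binom{2g-2}{j}\le 2g-2$, which forces $j=1$. But $H$ avoids the finite set $C\cap C'$, and the claim follows.

Fix $k+1$ such points and let $U\subset H^0(\omega_C)$ be the space of linear forms vanishing on them. It has dimension $g-k-1$ and no base points on $C$. The points lie on all the quadrics of $I\cap I'$, so some non-trivial linear combination $\xi$ of the evaluations at these points vanishes on $I$. By Noether's theorem $\xi$ is a non-zero element of $H^0(\omega_C^{\otimes2})^*=\operatorname{Ext}^1(\omega_C,\cO_C)$. It defines a non-split extension
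\[
0\lra\cO_C\lra E\lra\omega_C\lra0.
\]
Since $\xi$ vanishes on $U\cdot H^0(\omega_C)$, the elements of $U$ lift to $E$. Hence $E$ is globally generated and $h^0(E)\ge g-k$.

The Grassmannian of $2$-planes in $H^0(E)$ has dimension at least $2(g-k-2)\ge g$. It therefore meets the projectivized kernel of $\Lambda^2H^0(E)\to H^0(\omega_C)$. In other words, $E$ has a line subbundle $L$ with $h^0(L)\ge2$. The quotient $M=\omega_C\otimes L^{-1}$ is globally generated. It is not trivial, since a subbundle $L\cong\omega_C$ would split the extension. So $h^0(M)\ge2$, and
\[
\Cliff(C)\le g+1-h^0(L)-h^0(M)\le g+1-h^0(E)\le k+1.\qedhere
\]
\end{proof}

\begin{lem}\label{count}
The curves of genus $g$ with simple Jacobian and Clifford index at most $c$ depend on at most $2g+2c-1$ moduli.
\end{lem}

\begin{proof}
Such a curve has a base point free $g^r_d$ with $r\ge1$, $d\le g-1$ and $d-2r\le c$. If its image in $\bP^r$ is rational, the curve has a map to $\bP^1$ of degree at most $d/r\le c+2$, and the Hurwitz count gives the bound.

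Otherwise $r\ge2$, and the map to $\bP^r$ is birational onto its image because the Jacobian is simple. Projecting from $r-2$ general points of the curve, we get an $(r-2)$-dimensional family of birational nets of degree $d-r+2$. Each net gives an $8$-dimensional family of plane curves. By the Severi count the number of moduli is at most
\[
3(d-r+2)+g-1-8-(r-2)=g-1+d+2(d-2r)\le 2g+2c-2.\qedhere
\]
\end{proof}

Suppose that $g>3k+4$. By \eqref{codim}, Theorem \ref{geom} and Lemma \ref{simple}, we can apply Lemma \ref{count} to the generic fibres of $\cC$ with $c=k+1$. We get $3g-3-k\le 2g+2k+1$, that is $g\le 3k+4$, a contradiction.

\section{Divisor case, Schiffer variations}

In the rest of the paper $k=1$ and $g\ge5$. Let $q$ be a relative quadratic differential on $\cC$ spanning the conormal line at every $t$. We write
\[
\Gamma=\operatorname{div}(q)=\sum m_p\,p,\qquad \sum m_p=4g-4,
\]
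where the points $p$ move in disjoint sections of $\cC\to W$. Near such a section we use coordinates $(t,z)$ in which it is given by $z=0$.

A \emph{lift} of a holomorphic vector field $\xi$ on $W$ is a meromorphic vector field on $\cC$ of the local form $v=\xi+b\,\partial_z$, where the poles of $b$ are bounded by a relative divisor. The Kodaira--Spencer class of $\xi$ is the \v Cech obstruction to finding a holomorphic lift. So a given polar part occurs in a lift of $\xi$ exactly when its coboundary in $H^1(C,T_C)$ cancels this obstruction. With a suitable normalization of the Serre pairing, the condition reads
\begin{equation}\label{residue}
\xi(f\,dz^2)=\sum\Res(bf\,dz)\qquad\text{for all } f\,dz^2\in H^0(\omega_C^{\otimes2}).
\end{equation}
This has two consequences, valid on $\cC'$ as well.
\begin{enumerate}
\item[(i)] If $\xi$ vanishes on $H^0(\omega_C^{\otimes2}(-D))$ for a relative effective divisor $D$, then it has a lift with poles bounded by $D$.
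\item[(ii)] For $p\in\Gamma$ and $1\le j\le m_p$, some vector field on $W$ has a lift $v_{p,j}$ which is holomorphic away from $p$ and has polar part $z^{-j}\partial_z$ at $p$. Indeed, for this polar part the right hand side of \eqref{residue} vanishes on $q$.
\end{enumerate}
The $v_{p,j}$ are the Schiffer variations at the zeros of $q$. Their brackets are computed as in the action of the Witt algebra on moduli (compare \cite{ADKP}), and this bounds the multiplicities.

\begin{lem}\label{double}
We have $m_p\le2$ for all $p\in\Gamma$.
\end{lem}

\begin{proof}
Suppose that $m=m_p\ge3$. The bracket $[v_{p,1},v_{p,m-1}]$ is a lift of a vector field $\xi$ on $W$. Its only pole is at $p$, with leading term $(2-m)z^{-m-1}\partial_z$. By \eqref{residue} we get $\xi(q)\ne0$, although $q$ is conormal.
\end{proof}

A lift acts on relative differentials by the Lie derivative
\begin{equation}\label{lie}
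L_v(f\,dz^n)=(\xi f+bf_z+nb_zf)\,dz^n.
\end{equation}

\begin{lem}\label{periods}
Let $v$, $v'$ be lifts of the same vector field $\xi$ to $\cC$, $\cC'$, and let $\alpha\in V$ have local expression $f\,dz$ on $\cC$. On each fibre the following hold, and likewise with the two families exchanged.
\begin{enumerate}
\item[a)] $L_v\alpha$ has the same polar parts as $d(bf)$. In particular it has no residues.
\item[b)] $L_v\alpha$ and $L_{v'}\alpha$ have the same periods, and their $a$-periods are zero.
\item[c)] If $\alpha$ vanishes on the polar divisor of $v$, then $L_v\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lie}, $L_v\alpha=(\xi f)\,dz+d(bf)$, which gives a). Transporting cycles by the flow of $v$, we see that the periods of $L_v\alpha$ are the derivatives along $\xi$ of the periods of $\alpha$. This gives b). In c), the form $L_v\alpha$ is holomorphic with zero $a$-periods.
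\end{proof}

Let $x$ be the $V^*$-valued form defining the canonical embedding, whose component along $\alpha\in V$ is the form $\alpha$. We view quadrics as symmetric bilinear forms on $V^*$, and use the same letter for a point of $\bP(V^*)$ and a vector representing it. If $Q=Q(t)$ is a holomorphic family of quadrics and $\dot Q\in\Sym^2V$ is its derivative along $\xi$, the Leibniz rule gives
\begin{equation}\label{leibniz}
L_v(Q|_C)=\dot Q|_C+2\,Q(x,L_vx).
\end{equation}
The same formula holds on $C'$, with the same $\dot Q$.

\section{Pencils of degree four}

The goal of this section is the following reduction.

\begin{prop}\label{trigonal}
One of the families $\cC$, $\cC'$ consists of trigonal curves.
\end{prop}

Suppose not. Plane quintics have genus $6$ and only $12<14$ moduli, so by Petri's theorem we may assume that the ideals of $C$ and $C'$ are generated by quadrics. Then $I\ne I'$, and $K$ is a hyperplane in both by \eqref{codim}. Choose a family of quadrics $F\in I'\setminus K$. By \eqref{same}, the non-zero differential $F|_C$ is conormal, so we may take $q=F|_C$. Since $I'=K+\bC F$, we have
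\[
\Gamma=C\cap C'\quad\text{as schemes.}
\]

We say that two distinct points $p,r\in\Gamma$ are \emph{adjacent} if $Q(p,r)=0$ for all $Q\in K$. This makes the support of $\Gamma$ into a graph, which we may assume independent of $t$. The next lemma contains all that we still need from $\cC'$.

\begin{lem}\label{tangent}
If $p,r\in\Gamma$ are distinct and not adjacent, then every $v_{p,j}$ is tangent to the section $r$.
\end{lem}

\begin{proof}
Put $v_j=v_{p,j}$, where $j\le m_p\le 2$. The subscheme $jp$ of $C$ lies on $C'$. So by \eqref{same} and (i), the vector field on $W$ below $v_j$ has a lift $v'_j$ to $\cC'$ with poles bounded by $jp$.

Fix $t$ and let $\Gamma_r=m_r\,r\subset C\cap C'$. Both canonical bundles are restrictions of $\cO(1)$, so we can form
\[
u_j=(L_{v_j}x)|_{\Gamma_r}-(L_{v'_j}x)|_{\Gamma_r}\ \in\ V^*\otimes H^0(\cO_{\Gamma_r}(1)).
\]
Subtracting the two instances of \eqref{leibniz}, we get for every family of quadrics
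\begin{equation}\label{difference}
L_{v_j}(Q|_C)-L_{v'_j}(Q|_{C'})=2\,Q(x,u_j)\qquad\text{on }\Gamma_r.
\end{equation}

We claim that $u_j=0$. It suffices to show that $u_j(\alpha)=0$ for all $\alpha\in V$ vanishing at $p$. Indeed, then $u_j=p\otimes\delta$ for some $\delta$, and \eqref{difference} gives $Q(x,p)\,\delta=0$ for all $Q\in K$. Since $r$ is not adjacent to $p$, one of the linear forms $Q(x,p)$ is non-zero at $r$, so $\delta=0$.

Let then $\alpha(p)=0$. For $j=1$, both $L_{v_1}\alpha$ and $L_{v_1'}\alpha$ vanish by Lemma \ref{periods}. Hence $u_1=0$. For $j=2$, the form $L_{v_2}\alpha$ has at most a double pole at $p$. So there is $\beta\in V$ such that $L_{v_2}\alpha-L_{v_1}\beta$ is holomorphic, and hence zero. It follows that $L_{v'_2}\alpha-L_{v'_1}\beta$ has zero periods. This form is then the differential of a function on $C'$ with at most one simple pole, so it is zero too. Thus $u_2(\alpha)=u_1(\beta)=0$, and the claim is proved.

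Now take $Q=F$ in \eqref{difference}. We find that $L_{v_j}q$ vanishes at $r$ to order at least $m_r$. Since $q$ vanishes there to order exactly $m_r$, formula \eqref{lie} shows that the coefficient $b$ of $v_j$ vanishes at $r$.
\end{proof}

For $p\in\Gamma$ let $B_p$ be the reduced sum of the points adjacent to $p$, and set
\[
h_p=\frac{L_vq}{q}\quad\text{with } v=v_{p,m_p},\qquad\qquad D_p=(m_p+1)\,p+B_p.
\]

\begin{lem}\label{pencil}
The function $h_p$ has degree $4$ on $C$ and polar divisor $D_p$. In particular $p$ is adjacent to exactly $3-m_p$ points. Moreover $h^0(D_p+s)=h^0(D_p)$ for all $s\in C$.
\end{lem}

\begin{proof}
By \eqref{lie}, the leading term of $h_p$ at $p$ is $-m_p\,z^{-m_p-1}$. Its other poles are simple, and occur at the points of $\Gamma$ where $v$ is not tangent to the section. By Lemma \ref{tangent}, the polar divisor of $h_p$ is at most $D_p$. Its degree is at least $4$, because $C$ is neither hyperelliptic nor trigonal.

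The equations $Q(p,\cdot)=0$ with $Q\in I$ define the tangent line to $C$ at $p$. Those with $Q\in K$ therefore define a line or a plane, which contains $2p+B_p$. By Riemann--Roch, whenever $h^0(D+s)>h^0(D)$ for an effective divisor $D$, the divisors $D$ and $D+s$ have the same span. If $m_p=2$, the function $h_p$ shows that this applies to $D=2p+B_p$ and $s=p$. So in both cases $D_p$ lies in a plane.

The intersection of $C$ with a plane is a finite scheme cut out by conics, so it has length at most $4$. Hence $\deg D_p=4$. For the same reason no $D_p+s$ lies in a plane, which gives the last claim.
\end{proof}

\begin{lem}\label{ramified}
If $s\in\Gamma$ is at distance at least $3$ (possibly infinite) from $p$ in the graph, then $dh_p$ vanishes at $s$ to order at least $m_s$.
\end{lem}

\begin{proof}
Suppose that the order is $j-1<m_s$, and consider the derivative $v_{s,j}(h_p)$. On $C$ this function has a simple pole at $s$. No point of $D_p$ is equal or adjacent to $s$, so by Lemma \ref{tangent} the field $v_{s,j}$ is tangent to the polar sections of $h_p$. The other poles of $v_{s,j}(h_p)$ are therefore bounded by $D_p$. Thus $h^0(D_p+s)>h^0(D_p)$, contradicting Lemma \ref{pencil}.
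\end{proof}

\begin{proof}[Proof of Proposition \ref{trigonal}]
By Lemmas \ref{double} and \ref{pencil}, a simple point of $\Gamma$ has two neighbours and a double point has one. Choose adjacent points $p$ and $r$. Starting at $p$ and walking at most two steps away from $r$, we visit at most three points, and only the last can be double. Their multiplicities add up to at most $4$. The same holds with $p$ and $r$ exchanged. By Lemma \ref{ramified}, the differential of
\[
(h_p,h_r):C\lra\bP^1\times\bP^1
\]
vanishes on a divisor of degree at least $(4g-4)-8$.

Take $t$ generic. The map has degree $1$, $2$ or $4$ onto its image. Degree $4$ would make $D_p$ and $D_r$ fibres of the same map to $\bP^1$, whereas they contain $p$ with different positive multiplicities. Degree $2$ would make $C$ a double cover of a curve of bidegree $(2,2)$, hence of geometric genus at most $1$. This is impossible, as $C$ is not hyperelliptic and $JC$ is simple.

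So $C$ is the normalization of a curve of bidegree $(4,4)$, whose arithmetic genus is $9$. A zero of order $n$ of the differential gives a branch of multiplicity $n+1$, which lowers the genus by at least $n$. Hence $g\le 9-(4g-12)$, that is $g\le4$, a contradiction.
\end{proof}

\section{End of the proof}

By Proposition \ref{trigonal} and symmetry, we may assume that $\cC$ consists of trigonal curves. The Hurwitz count gives $3g-4\le 2g+1$, so $g=5$. The space $I$ has dimension $3$ and cuts out a smooth cubic scroll $X\subset\bP^4$, which in suitable coordinates is parametrized by
\[
(1:\sigma:\tau:\tau\sigma:\tau\sigma^2).
\]
The lines of the ruling are given by $\sigma=\text{const}$. Projection from the line $\sigma=0$ is $(1:\tau:\tau\sigma)$, so it maps $X$ dominantly to $\bP^2$. The same holds for the other lines of the ruling. Therefore \emph{no non-zero quadric in $I$ is singular along a line of the ruling}.

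By \eqref{codim}, $C'$ lies on two independent quadrics of $I$. These are irreducible, so they meet in a surface of degree $4$, the union of $X$ and a plane. Since $C'$ is non-degenerate, it lies on $X$. Thus $I=I'$, and by Petri's theorem $C'$ is trigonal with the same scroll. Both curves have degree $8$ and meet the ruling $R$ three times. So both have class $3H-R$, where $H$ is the hyperplane class, and
\begin{equation}\label{twentyone}
C\cdot C'=21.
\end{equation}

As $\dim W=11$, we may assume that each of the two triple covers has $14$ distinct branch points, and that these, modulo automorphisms of $\bP^1$, give local coordinates on $W$. Let $p$ be a ramification point of $C$. Moving only the corresponding branch point defines a nowhere zero vector field $\xi$ on $W$. The lift $v$ of $\xi$ which preserves the map to $\bP^1$ has a simple pole at $p$ and no other pole. By \eqref{residue}, $\xi$ acts on quadrics as a non-zero multiple of the evaluation at $p$.

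\begin{lem}\label{onboth}
Every ramification point $p$ of $C$ lies on $C'$.
\end{lem}

\begin{proof}
Since $\dim I=3$ and $X$ has codimension $2$, there is a family of non-zero quadrics $Q\in I$ singular at $p$. By Lemma \ref{periods}, $L_v\alpha=0$ whenever $\alpha(p)=0$. So $L_vx$ is a multiple of $p$, and \eqref{leibniz} gives $\dot Q\in I=I'$.

Let $\ell$ be the line of the ruling through $p$, let $D=\ell\cap C'$, and let $1,\varphi$ be a basis of $H^0(C',\cO(D))$. A quadric containing $D$ contains $\ell$, hence $p$. By \eqref{same} and (i), $\xi$ has a lift $v'$ to $\cC'$ with poles bounded by $D$. If $\alpha(p)=0$, Lemma \ref{periods} shows that $L_{v'}\alpha$ has zero periods and is the differential of a function in $H^0(C',\cO(D))$. Hence, for some $y\in V^*$,
\[
L_{v'}x\equiv y\,d\varphi\pmod p.
\]
Since $L_{v'}\alpha=0$ for all $\alpha$ vanishing on $\ell$, the vector $y$ lies in the cone over $\ell$.

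Suppose that $p\notin C'$. As $\xi\ne0$, the lift $v'$ has a pole on $C'$, and we can choose $\alpha$ vanishing at $p$ but not at that pole. Then $L_{v'}\alpha\ne0$, so $p$ and $y$ span $\ell$. Now \eqref{leibniz} on $C'$ reads $Q(x,y)\,d\varphi=0$. Thus $Q$ is singular at $y$ as well as at $p$, hence along $\ell$. We have seen that this is impossible.
\end{proof}

Let $q'$ be a non-zero conormal differential on $C'$. By Lemma \ref{onboth}, the $14$ ramification points of $C$ lie on $C'$. Evaluation at each of them is given by a tangent vector to $W$, so $q'$ vanishes there. For the same reason $q'$ vanishes at the $14$ ramification points of $C'$. Since $q'$ has at most $16$ zeros, at least $12$ points are ramification points of both curves. At each of these both curves are tangent to the ruling, so $C\cdot C'\ge24$. This contradicts \eqref{twentyone} and completes the proof of Theorems \ref{local} and \ref{main}. \qed

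\end{document}
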